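\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Non-rigidity of circle packings from an icosahedron]{Non-rigidity of spherical inversive distance circle packings from an icosahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ma and Schlenker's theorem that inversive distances do not determine a circle packing of the sphere. The two packings are the radial projections of the unit balls centered at the cyclic permutations of $(0,\pm3,\pm1)$ and of $(0,\pm3,\pm2)$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the failure of uniqueness for inversive distance circle packings of the sphere.

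\subsection{Polyhedral surfaces}

Let $F$ be a closed triangulated surface with vertex set $V$ and edge set $E$. Suppose that $l:E\to(0,\pi)$ satisfies the strict triangle inequalities on each face, and that each face has perimeter less than $2\pi$. Gluing spherical triangles with these side lengths gives a \emph{spherical polyhedral metric} on $F$. Its \emph{discrete curvature} at a vertex is $2\pi$ minus the sum of the angles there. In particular, a geodesic triangulation of the unit sphere $\mathbb{S}^2\subset\mathbb{R}^3$ has discrete curvature zero at every vertex.

\subsection{Inversive distance circle packings}

Two circles of $\mathbb{S}^2$ with radii $r_1,r_2$, whose centers are at spherical distance $l$, have \emph{inversive distance}
\begin{equation}\label{eq:inv}
I=\frac{\cos r_1\cos r_2-\cos l}{\sin r_1\sin r_2}.
\end{equation}
The sign is the usual one, for which externally tangent circles have $I=1$; see \cite[\S1.1]{bb}, where a misprint in \cite{l11} and \cite{ms} is corrected.

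Given numbers $I(e)$ on the edges of $F$ and radii $r(v)$ at the vertices, we can try to solve \eqref{eq:inv} for the length of each edge. If the resulting lengths define a spherical polyhedral metric, we have a \emph{spherical inversive distance circle packing} with inversive distances $I$. Thus any circles centered at the vertices of a geodesic triangulation of $\mathbb{S}^2$ form such a packing, with discrete curvature zero. Two packings on $\mathbb{S}^2$ are \emph{M\"obius equivalent} if a M\"obius transformation takes the circles of one to the circles of the other.

Bowers and Stephenson \cite{bs} introduced these packings and asked whether the triangulation, the inversive distances and the curvature determine them. For non-negative inversive distances in Euclidean and hyperbolic geometry, Guo \cite{g11} proved this locally and Luo \cite{l11} globally. Ma and Schlenker \cite{ms} showed that it is false on the sphere. We give a new proof of their theorem:

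\vskip 3mm
\noindent{\bf Theorem \ref{thm:main}.}
\emph{Some triangulation of $S^2$ carries two spherical inversive distance circle packings whose inversive distances and discrete curvatures agree, and which are not M\"obius equivalent. They can be chosen with zero curvature at every vertex and with inversive distance greater than $1$ on every edge.}
\vskip 3mm

The proof in \cite{ms} deforms Sch\"onhardt's infinitesimally flexible octahedron in two opposite directions, and transfers the resulting pair to de Sitter space by a Pogorelov map. J.~Bowers and P.~Bowers \cite{bb} later found a construction within inversive geometry. They move three of six circles along M\"obius flows, take two positions on either side of a local minimum of an inversive distance, and then normalize so that the centers span a triangulation.

We use twelve circles instead of six. In exchange, no deformation, critical point or normalization is needed. The triangulation is read off from the eight octants, the inversive distances are the integers $6$ and $17$, and the packings differ because only one of them contains two circles that touch.

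The idea of starting from two Euclidean polyhedra with equal edge lengths, on either side of an infinitesimally flexible one, comes from \cite{ms}. Our polyhedra lie on either side of Jessen's orthogonal icosahedron \cite{j67}, whose flexibility is well known \cite{go78, gk16}, and we claim no novelty for them. Jessen's icosahedron has also been used by Lam \cite{lam} for a different question about circle patterns. Our contribution is to notice that these polyhedra are inscribed and star-shaped, so that the one-line computation in Lemma \ref{lem:circles} can replace the Pogorelov map.

\section{Proof of the theorem}

We first turn Euclidean distances into inversive distances, and then describe the polyhedra to which this is applied.

\subsection{Circles from points on a sphere}

For $p\in\mathbb{R}^3$ with $|p|>1$, let $D_p\subset\mathbb{S}^2$ be the closed disk with center $p/|p|$ and radius $r\in(0,\pi/2)$ given by $\sin r=1/|p|$. It is the radial projection of the unit ball centered at $p$. Let $C_p$ be its boundary circle.

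\begin{lemma}\label{lem:circles}
Let $p\neq q$ and $|p|=|q|=R>1$. Then
\begin{equation}\label{eq:key}
I(C_p,C_q)=\tfrac12|p-q|^2-1 .
\end{equation}
The disks $D_p$ and $D_q$ are tangent if $|p-q|=2$, and disjoint if $|p-q|>2$.
\end{lemma}

\begin{proof}
Let $l$ be the angle between $p$ and $q$. Then $|p-q|=2R\sin(l/2)$ and $\sin r=1/R$, so
\[
I(C_p,C_q)=\frac{1-\cos l}{\sin^2r}-1=2R^2\sin^2(l/2)-1=\tfrac12|p-q|^2-1 .
\]
Since $|p-q|/2=\sin(l/2)/\sin r$, we have $l=2r$ if $|p-q|=2$, and $l>2r$ if $|p-q|>2$.
\end{proof}

The point of \eqref{eq:key} is that $R$ does not appear in it.

\subsection{A family of icosahedra}

For $a,b>0$, let $V(a,b)$ consist of the twelve points
\[
(0,\pm a,\pm b),\qquad(\pm a,\pm b,0),\qquad(\pm b,0,\pm a).
\]
They all have norm $\sqrt{a^2+b^2}$. The set $V(a,b)$ is preserved by the group $G$ generated by the cyclic permutations and the sign changes of the coordinates. We label each point by the signs ($+$, $-$ or $0$) of its three coordinates, so the labels do not depend on $a$ and $b$.

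\begin{lemma}\label{lem:ico}
There is a triangulation $T$ of $S^2$ on these twelve labels such that, for all $a,b>0$:
\begin{enumerate}
\item the radial projections of the points of $V(a,b)$ are the vertices of a geodesic triangulation of $\mathbb{S}^2$ with combinatorics $T$;
\item the points $p,q\in V(a,b)$ at the ends of an edge satisfy
\[
|p-q|^2=a^2+b^2+(a-b)^2\qquad\text{or}\qquad |p-q|^2=4a^2,
\]
and which formula applies depends only on the edge of $T$;
\item any two distinct points of $V(a,b)$ are at distance at least $\min(a,2b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We denote a point of $\mathbb{S}^2$ by any positive multiple of it. The coordinate planes cut $\mathbb{S}^2$ into eight octants, and each of the twelve arcs separating them contains exactly one point of $V(a,b)$, in its interior. In each octant, join the three points on its sides. This cuts the octant into a central triangle and three corner triangles.

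Four corner triangles meet at $(0,0,1)$, and their other vertices are $(0,\pm a,b)$ and $(\pm b,0,a)$. The point $(0,0,1)$ lies on the shortest arc from $(0,a,b)$ to $(0,-a,b)$. So these four triangles merge in pairs into two triangles, which have this arc as a common side and $(\pm b,0,a)$ as third vertices. Using $G$, do the same at the other five corners.

The sphere is now triangulated by the images under $G$ of the two triangles
\[
\{(0,a,b),\,(a,b,0),\,(b,0,a)\}\quad\text{and}\quad\{(0,a,b),\,(0,-a,b),\,(b,0,a)\},
\]
eight of the first kind and twelve of the second. Both triples are linearly independent, with determinants $-(a^3+b^3)$ and $2ab^2$, so the faces are non-degenerate convex spherical triangles. The labels of the faces do not depend on $a,b$, and they define $T$.

(2) Each of the $24$ sides of the central triangles is an image under $G$ of the edge from $(0,a,b)$ to $(a,b,0)$, which gives the first formula. Each of the six other edges is an image of the edge from $(0,a,b)$ to $(0,-a,b)$, which gives the second.

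(3) Two points in the same coordinate plane differ by $2a$ or $2b$ in some coordinate. For two points in different coordinate planes, some coordinate is $0$ for one and $\pm a$ for the other.
\end{proof}

When $a^2+b^2>1$, it follows that the circles $C_p$, $p\in V(a,b)$, form a spherical inversive distance circle packing on $T$ with zero discrete curvature. We call it $\mathcal{C}(a,b)$.

\begin{theorem}\label{thm:main}
Some triangulation of $S^2$ carries two spherical inversive distance circle packings whose inversive distances and discrete curvatures agree, and which are not M\"obius equivalent. They can be chosen with zero curvature at every vertex and with inversive distance greater than $1$ on every edge.
\end{theorem}

\begin{proof}
Take $\mathcal{C}(3,1)$ and $\mathcal{C}(3,2)$. Both are packings on $T$ with zero curvature. For both, the two numbers in Lemma \ref{lem:ico}(2) are $9+1+4=14$ and $36$. By \eqref{eq:key}, both have inversive distance $6$ on the $24$ edges of the first kind and $17$ on the six others.

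The points $(0,3,1)$ and $(0,3,-1)$ are at distance $2$, so two circles of $\mathcal{C}(3,1)$ touch, by Lemma \ref{lem:circles}. The points of $V(3,2)$ are at mutual distance at least $3$ by Lemma \ref{lem:ico}(3), so the circles of $\mathcal{C}(3,2)$ are pairwise disjoint. Hence no bijection of $\mathbb{S}^2$, and in particular no M\"obius transformation, takes one family of circles to the other.
\end{proof}

The same family gives pairs which are arbitrarily close and have pairwise disjoint disks. It also gives the corollary of \cite{ms} on hyperideal polyhedra. View the open unit ball as the Klein model of $\mathbb{H}^3$. A polyhedron is \emph{hyperideal} if its vertices lie outside the closed ball and all its edges meet the open ball. The \emph{length} of an edge is the hyperbolic distance between the polar planes of its ends. We use one classical fact (see \cite[\S1.1]{bb}): the inversive distance between circles bounding disjoint disks is the $\cosh$ of the distance between the hyperbolic planes that they span. In particular it is a M\"obius invariant.

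\begin{corollary}
For $0<t<1$, the packings $\mathcal{C}(4,2+t)$ and $\mathcal{C}(4,2-t)$ have pairwise disjoint disks and equal inversive distances on the edges of $T$, and they are not M\"obius equivalent. They define two non-congruent hyperideal polyhedra with triangular faces and equal edge lengths, which have a common hyperideal limit as $t\to0$.
\end{corollary}

\begin{proof}
The numbers in Lemma \ref{lem:ico}(2) are unchanged when $b$ is replaced by $a-b$, so the inversive distances on the edges agree. By Lemma \ref{lem:ico}(3), all distances in $V(4,2+t)$ are at least $4$, while the least distance in $V(4,2-t)$ is $4-2t$, which lies between $2$ and $4$. By Lemma \ref{lem:circles}, the disks of each packing are pairwise disjoint, and only the second packing has two circles at inversive distance less than $7$. So the packings are not equivalent.

Now let $|t|<1$ and $R^2=16+(2+t)^2$. Let $P_t$ be the polyhedron with combinatorics $T$ and vertices $p/\sqrt{R^2-1}$, for $p\in V(4,2+t)$. Its boundary is embedded by Lemma \ref{lem:ico}(1), and its vertices lie outside the closed ball. The midpoints of its edges lie in the open ball, because
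\[
\tfrac14|p+q|^2=R^2-\tfrac14|p-q|^2<R^2-1 .
\]
The polar plane of a vertex is $\{x:x\cdot p=\sqrt{R^2-1}\}$, which meets $\mathbb{S}^2$ along $C_p$. So $P_t$ and $P_{-t}$ have equal edge lengths. For $t\neq0$ they are not congruent, since a congruence would give a M\"obius equivalence of the packings. Both tend to $P_0$ as $t\to0$.
\end{proof}

\begin{remark}
Up to scaling, $P_0$ is Jessen's icosahedron, which is the case $a=2b$ fixed by the involution $b\mapsto a-b$. When $b<a$, the polyhedron with vertices $V(a,b)$ and combinatorics $T$ is not convex: the edge joining the points $(0,\pm a,b)$ is lower than the two opposite vertices $(\pm b,0,a)$. For rigidity theorems in the convex case, see \cite{bbp, bbl}.
\end{remark}

\end{document}
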